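\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Small and large tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tunnel of a knot in $S^3$ is determined by its slope invariants and binary invariants. We relate these to closed essential surfaces in the knot exterior. There is a finite block of invariants whose occurrence anywhere in the cabling sequence forces such a surface to exist, whatever precedes or follows it. Consequently, when the invariants are chosen at random, the knot is small with exponentially small probability, and almost always all of its nonintegral surgeries are Haken. In the other direction, for every sequence of binary invariants, one obtains only small knots by avoiding finitely many slopes at each cabling.
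\end{abstract}

\maketitle

\section*{Introduction}

A knot is \textit{large} if its exterior contains a closed essential surface, and \textit{small} otherwise. The familiar knots of tunnel number $1$, the torus knots and $2$-bridge knots, are small \cite{HT}, and C. Gordon and A. Reid \cite{GR} proved that no knot of tunnel number $1$ has an essential planar meridional surface. Large ones do exist. K. Morimoto and M. Sakuma \cite{MS} found the satellites among them, and M. Eudave-Mu\~noz \cite{EM1,EM2} constructed examples with closed or meridional essential surfaces of higher genus. The $(1,1)$-knots with essential meridional surfaces are described by Eudave-Mu\~noz and E. Ram\'{\i}rez-Losada \cite{ER}, and K. Baker \cite{Baker} found both small and large Berge knots.

S. Cho and D. McCullough \cite{CMtree} showed that each tunnel comes from exactly one sequence of cabling constructions. The sequence is recorded by rational slope invariants and by binary invariants. In \cite{CMsemi} they compute these invariants for $(1,1)$-tunnels from braids in the torus. One would like to read the topology of the knot exterior from the invariants, and in particular to know whether the large examples are exceptional.

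They are not. Our first main result, Theorem~\ref{thm:block}, gives a finite block of invariants such that every tunnel whose cabling sequence contains the block belongs to a large knot. No condition is placed on the cablings before or after it. Thus the small knots are exponentially rare when the invariants are chosen independently at random, both among all tunnels and among the $(1,1)$-tunnels (Corollary~\ref{coro:random}). Our second main result, Theorem~\ref{thm:finite}, shows that small knots nevertheless occur along every sequence of binary invariants. It is enough to avoid, at each cabling, a finite set of slopes that depends on the earlier cablings. These results stop short of deciding smallness for every sequence. We construct the block from curves, and have not computed its slopes numerically.

After a review in Section~\ref{sec:tunnels}, we show in Section~\ref{sec:waves} that the two ends of a cabling sequence are visible from any of its stages as waves. Section~\ref{sec:chains} defines the block. The surface that it produces has a middle part built from level pieces in a thickened torus, much as in \cite{EM2,ER}. This part is treated in Section~\ref{sec:products}. The new point is that it can be closed off, through an arbitrary past and an arbitrary future, by punctured Seifert surfaces on one side and punctured disks on the other. Section~\ref{sec:ends} uses the waves to prove that these ends are incompressible, and Section~\ref{sec:block} assembles the surface.

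Section~\ref{sec:finite} adapts A. Hatcher's finiteness theorem for boundary slopes \cite{Hatcher}, in the normal surface form of W. Jaco and E. Sedgwick \cite{JS}, from the torus to the four-holed sphere. Small manifolds and knots that are complicated in other senses were constructed by I. Agol \cite{Agol}, T. Li \cite{Li}, and W. Worden \cite{Worden}. The applications are in Section~\ref{sec:random}.

\section{Tunnels and their invariants}
\label{sec:tunnels}

This section recalls what we need from \cite{CMtree}; see also \cite[Sections 3--6]{CMsemi}. Let $H$ be an unknotted genus-$2$ handlebody in $S^3$. Put $\Sigma=\partial H$ and $X=\overline{S^3-H}$. By a \textit{disk of $H$} we mean an isotopy class of nonseparating disks, and we use the same letter for its boundary. A \textit{pair} or \textit{triple} is a set of two or three distinct, disjoint disks of $H$. A disk $\tau$ represents a tunnel of the knot $K_\tau$, the core of the solid torus obtained by cutting $H$ along $\tau$. It is the only disk of $H$ that can be made disjoint from $K_\tau$. It is \textit{primitive} if it meets some disk in $X$ in a single point.

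The pairs and triples, joined by inclusion, are the vertices of a tree. We write a path without backtracking in this tree as its sequence of triples. Each step \textit{discards} one disk and adds a different, \textit{new} one, and the new disk is not discarded at the next step. Every tunnel of a nontrivial knot is represented by the last new disk $\tau_n$ of a path
\[ \theta_{-1},\ \theta_0,\ \ldots,\ \theta_n\ ,\]
its \textit{cabling sequence}. Here $\theta_{-1}$ consists of primitive disks and is dual to a planar $\theta$-curve, $\tau_i$ is the new disk of $\theta_i$, and $\tau_0$ is not primitive.

A step from $\mu\cup\{d\}$ to $\mu\cup\{d'\}$, where $\mu$ is a pair, has a \textit{slope}. Cutting $\Sigma$ along $\mu$ gives a four-holed sphere. In it there is exactly one loop $d^0$ that meets $d$ twice and bounds a disk separating $H$ into solid tori whose cores have linking number $0$. The orientation of $H$ determines coordinates in which $d$ has slope $\infty$ and $d^0$ has slope $0$. The slope of the step is that of $d'$. It is a rational number with odd numerator, and it determines $d'$.

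For $i\geq 1$, the slope invariant $m_i$ is the slope of the step to $\theta_i$. The first step has an invariant $m_0\in\Q/\Z$. For $i\geq 2$, the binary invariant $s_i$ is $0$ if the step to $\theta_i$ discards $\tau_{i-2}$, and is $1$ otherwise. These invariants classify tunnels, and the $m_i$ and $s_i$ can be chosen independently. The $(1,1)$-tunnels are those with every $s_i=0$.

Slopes depend only on homological information about $X$. Let $L$ be the kernel of $H_1(\Sigma)\to H_1(X)$.

\begin{lemma}\label{lem:homogeneous}
Any ordered triple is carried to any other by an orientation-preserving homeomorphism $h$ of $H$ with $h_*(L)=L$. Such a homeomorphism preserves the slope of every step.
\end{lemma}

\begin{proof}
Let $M$ be the kernel of $H_1(\Sigma)\to H_1(H)$. Then $H_1(\Sigma)=M\oplus L$, and both summands are Lagrangian. Choose an orientation-preserving $h$ that carries the first ordered triple to the second. The Lagrangian $h_*(L)$ is the graph of a homomorphism $L\to M$, which the intersection pairing identifies with a symmetric integer matrix. The disks of the second triple can be oriented to represent $x$, $y$, and $x+y$, where $x,y$ is a basis of $M$. Dehn twists about them change the matrix by
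\[ \pm\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
\pm\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad
\pm\begin{bmatrix}1&1\\1&1\end{bmatrix}.\]
Following $h$ by such twists, we can make the matrix zero.

The linking number of disjoint loops $a$ and $b$ in $\Sigma$ is, up to sign, the intersection number of $a$ with the $M$-component of $b$. So $h$ carries each $d^0$ to $h(d)^0$, and therefore preserves slopes.
\end{proof}

\section{Waves}
\label{sec:waves}

Essential simple loops in $\Sigma$ will be taken to be geodesics for a hyperbolic metric, so that they intersect minimally. Three distinct disjoint nonseparating loops cut $\Sigma$ into two pairs of pants, each having one boundary circle on each loop. If $d$ is one of the three, a \textit{wave at $d$} is an essential arc in one of the pants with both ends on $d$. We say that a simple loop $x$ \textit{has waves at $d$}, with respect to the three loops, if it contains a wave at $d$ in each of the two pants.

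A wave at $d$ crosses every essential arc of its pair of pants that has no end on $d$. Therefore:
\begin{enumerate}
\item[($*$)] If $x$ has waves at $d$, then every arc of $x$ in either pair of pants has an end on $d$.
\end{enumerate}

Let $Y$ be a four-holed sphere or a one-holed torus. Its essential nonperipheral loops correspond to the primitive vectors of $\Z^2$ up to sign, that is, to the vertices of the Farey graph. Each essential arc in $Y$ is disjoint from exactly one such loop $u$, and we call it \textit{parallel to $u$}. We also regard $u$ as parallel to itself. An arc or loop parallel to $u$ crosses a loop $v$ at least $|\det(u,v)|$ times.

\begin{lemma}\label{lem:step}
Consider a step from $\mu\cup\{d\}$ to $\mu\cup\{d'\}$. Suppose that $x=d$, or that $x$ has waves at a member of $\mu$ with respect to $\mu\cup\{d\}$. Then $x$ has waves at $d'$ with respect to $\mu\cup\{d'\}$.
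\end{lemma}

\begin{proof}
Let $Y$ be the four-holed sphere of $\mu$. The case $x=d$ is clear, since $d$ lies in $Y$ and crosses $d'$. Suppose that $x$ has waves at $e\in\mu$. They are arcs in $Y$ parallel to $d$, so they cross $d'$. They are based at the two boundary circles of $Y$ that come from $e$. These circles lie on opposite sides of $d'$, since $d'$ is nonseparating. Each of the two arcs therefore contains a wave at $d'$ on the side away from its ends.
\end{proof}

Since a new disk survives the next step, Lemma~\ref{lem:step} can be applied repeatedly along a path.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(i)] Once a disk has been discarded from a path, it has waves at the new disk of each later triple. In particular, it never returns.
\item[(ii)] For any cabling sequence, there is a disk $\alpha$ in $X$ whose boundary has waves at $\tau_i$ with respect to $\theta_i$, for every $i\geq 0$.
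\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:step} by induction. For (ii), choose $\alpha$ to meet one disk of $\theta_{-1}\cap\theta_0$ once and to miss the other. The three loops of $\theta_0$ together bound in $\Sigma$, so $\partial\alpha$ meets $\tau_0$ an odd number of times. As $\tau_0$ is not primitive, this number is at least $3$. So $\partial\alpha$ has waves at $\tau_0$, and Lemma~\ref{lem:step} applies from then on.
\end{proof}

We call two loops in $Y$ \textit{far apart} if their distance in the Farey graph is at least $4$.

\begin{lemma}\label{lem:far}
If $u$ and $v$ are far apart, then in some basis of $\Z^2$ they are $(p,q)$ and $(p',-q')$, with $p,q,p',q'\geq 2$. In particular, $|\det(u,v)|\geq 8$.
\end{lemma}

\begin{proof}
List the edges of the Farey tessellation that separate $u$ from $v$, starting from $u$. Take the first one with neither endpoint adjacent to $u$. It exists, since the endpoints of the last edge are adjacent to $v$. It shares a triangle with its predecessor, so its endpoints are within distance $2$ of $u$, and neither is equal or adjacent to $v$. These endpoints, with suitable signs, are the basis.
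\end{proof}

\section{Chains of loops}
\label{sec:chains}

Fix a disk $\lambda$ of $H$, and write $H=V\cup N$, where $N$ is a product neighborhood of $\lambda$ and $V$ is a solid torus. The torus $T=\partial V$ meets $N$ in two disks, the \textit{spots}. Let $T^\circ\subset\Sigma$ be the closure of the complement of the spots in $T$, and let $E=X\cup N$ be the exterior of $V$.

An essential nonperipheral loop $\gamma$ in $T^\circ$ is either nonseparating in $T$, or bounds a disk in $T$ containing both spots. In the first case, let $Y(\gamma)$ be the four-holed sphere obtained by cutting $T^\circ$ along $\gamma$. In the second, let $Y(\gamma)$ be the one-holed torus that $\gamma$ bounds in $T^\circ$. A nonseparating $\gamma$ is a \textit{meridian} if it bounds a disk in $V$. It is a \textit{longitude} if it is null-homologous in $E$, that is, if its class lies in $L+\Z[\lambda]$.

\begin{definition}
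A \textit{chain} is a finite sequence of such loops $\gamma_i$ in which, for each interior index $i$, the loops $\gamma_{i-1}$ and $\gamma_{i+1}$ are nonperipheral loops of $Y(\gamma_i)$ that are far apart.
\end{definition}

The next lemma is a case of J. Behrstock's inequality \cite{Behrstock}, and the proof follows an argument of C. Leininger.

\begin{lemma}\label{lem:chain}
Let $x$ be a simple loop in $\Sigma$, and let $i\leq j$ be interior indices of a chain. If a component of $x\cap Y(\gamma_i)$ is parallel to $\gamma_{i-1}$, then a component of $x\cap Y(\gamma_j)$ is parallel to $\gamma_{j-1}$. If in addition $\gamma_j$ and $\gamma_{j+1}$ are nonseparating, then $x$ has waves at $\gamma_{j+1}$ with respect to $\{\lambda,\gamma_j,\gamma_{j+1}\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:far}, the given component crosses $\gamma_{i+1}$ at least three times. Consider the two subarcs between three consecutive crossings. They miss $\lambda\cup\gamma_i$, and at least one lies in $Y(\gamma_{i+1})$. That one is a component of $x\cap Y(\gamma_{i+1})$ parallel to $\gamma_i$. When $\gamma_i$ and $\gamma_{i+1}$ are nonseparating, the two subarcs are waves at $\gamma_{i+1}$, one in each pair of pants. Now use induction.
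\end{proof}

We now fix one chain. Choose a slope on $T$ that is far from both the meridian and the longitude, and say that a loop in $T^\circ$ with this slope has type $o$. Write $m$, $\ell$, and $s$ for the types meridian, longitude, and separating. The \textit{model chain} is a chain $\gamma_{-6},\ldots,\gamma_7$ with types
\[
\begin{array}{c|cccccccccccccc}
i&-6&-5&-4&-3&-2&-1&0&1&2&3&4&5&6&7\\ \hline
\gamma_i&m&m&s&o&s&\ell&\ell&\ell&s&o&s&m&m&m
\end{array}
\]
in which $\gamma_0$ is not null-homologous in $X$.

To construct it, start with any triple $\{\lambda,\gamma_{-6},\gamma_{-5}\}$ and proceed from left to right. When $\gamma_i$ is separating, the loops in $Y(\gamma_i)$ correspond to the slopes on $T$. So $\gamma_{i+1}$ is determined by its type, and is far from $\gamma_{i-1}$. When $\gamma_i$ is nonseparating, the loops in $Y(\gamma_i)$ fall into three classes according to how they partition its boundary, and each class is unbounded in the Farey graph. One class consists of separating loops. The other two consist of loops parallel to $\gamma_i$ in $T$, which are homologous in $\Sigma$ to $\gamma_i+\lambda$ and to $\gamma_i-\lambda$ respectively. So $\gamma_{i+1}$ can be chosen as required. Since $2[\lambda]\notin L$, one of the two classes available for $\gamma_0$ is not in $L$.

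\begin{lemma}\label{lem:modelpath}
The path from $\theta=\{\lambda,\gamma_{-6},\gamma_{-5}\}$ to $\theta'=\{\lambda,\gamma_6,\gamma_7\}$ retains $\lambda$ throughout. Its first step discards $\gamma_{-6}$, and its last step adds $\gamma_7$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:path}(i). By Lemma~\ref{lem:chain} with $i=-4$, the loop $\gamma_{-5}$ has waves at $\gamma_7$ with respect to $\theta'$. So $\gamma_{-5}$ is discarded along the path, and by Lemma~\ref{lem:path}(i) it has waves at the new disk of $\theta'$. By ($*$), that disk is $\gamma_7$. The same argument, applied to $\gamma_6$ with the chain and the path reversed, shows that the first step discards $\gamma_{-6}$.
\end{proof}

\begin{definition}\label{def:block}
The \textit{block} is the sequence $r_1,\ldots,r_k$ of slopes of the steps of this path.
\end{definition}

\section{Products and parallel strands}
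\label{sec:products}

This section collects three incompressibility lemmas. Surfaces are always compact and orientable. Suppose that $t$ is a union of disjoint properly embedded arcs in a $3$-manifold $M$. A surface $S\subset\partial M$ is \textit{incompressible in $(M,t)$} if each simple loop in $S-t$ that bounds a disk in $M-t$ bounds one in $S-t$.

The first lemma uses a standard wave argument, familiar from the rectangle condition of A. Casson and C. Gordon.

\begin{lemma}\label{lem:product}
Let $u$ and $v$ be far apart in $Y$. Then every essential disk in the handlebody $Y\times I$ meets $\Gamma=u\times\{0\}\cup v\times\{1\}$ in at least four points.
\end{lemma}

\begin{proof}
Use the basis of Lemma~\ref{lem:far}. The arcs of slopes $(1,0)$, $(0,1)$, and $(1,-1)$ give the usual decomposition of $Y$ into two or four hexagons. Their products with $I$ are disks whose boundaries cut $\partial(Y\times I)$ into pairs of pants, one for each hexagon. In each hexagon, $u$ joins one pair of the three arcs $p$ times and another pair $q$ times, while $v$ joins the third pair $\min(p',q')$ times. So in each pair of pants, any two boundary circles are joined by at least two arcs of $\Gamma$.

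Put an essential disk $D$ in minimal position with $\Gamma$ and the product disks. If it misses the product disks, it is parallel to one, and so meets $\Gamma$ at least four times. Otherwise it has two outermost subdisks. Each gives a wave in one of the pants, and each wave crosses $\Gamma$ at least twice.
\end{proof}

Let $P$ be a properly embedded surface in $M$, transverse to $t$. It cuts $M$ into pieces. The boundary of each piece has a \textit{$P$-part} and an \textit{outer part}, the latter lying in $\partial M$. Call a piece \textit{good} if both parts are incompressible in it, relative to $t$, and no disk in it missing $t$ has boundary made up of one arc in the outer part and one essential arc in $P-t$.

\begin{lemma}\label{lem:glue}
If all pieces are good, then $\partial M$ is incompressible in $(M,t)$.
\end{lemma}

\begin{proof}
Choose a compressing disk $D$ for which $D\cap P$ has the fewest components. No component is inessential in $P-t$, since surgery on $D$ along an innermost or outermost such component would give a better compressing disk. An innermost or outermost subdisk of $D$, or $D$ itself if it misses $P$, now shows that some piece is not good.
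\end{proof}

\begin{lemma}\label{lem:cable}
Suppose that $S$ contains the endpoints of $t$, has no sphere component, and is incompressible in $(M,t)$. Then it remains incompressible when arcs of $t$ are replaced by any positive number of parallel copies.
\end{lemma}

\begin{proof}
The copies are vertical arcs in tubes $D^2\times I$ around the original arcs. Let $A$ be the union of the annuli $\partial D^2\times I$, and choose a compressing disk $D$ meeting $A$ in the fewest components. As before, all components are essential in $A$. A core of $A$ bounds no disk missing the strands, either inside a tube or, by incompressibility, outside the tubes. So there are no circles.

If there are arcs, an outermost subdisk of $D$ lies outside the tubes, since the two ends of a tube are disjoint. It shows that an arc of $t$ is parallel into $S$, and the frontier of a neighborhood of the parallelism compresses $S$ in $(M,t)$. So $D$ misses $A$. But then it compresses either $S$ in $(M,t)$, or the punctured end of a tube within that tube. Both are impossible.
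\end{proof}

\section{The two ends}
\label{sec:ends}

The two lemmas of this section say that a surface of least complexity stays incompressible when it is extended across a pair of pants, provided that waves point back the way it came. The proofs are alike. After a compression, a wave would let us retract across the pants and find a surface simpler than the original.

\begin{lemma}\label{lem:inside}
Let $K=K_\tau$, and suppose that $\tau$ has waves at $\gamma$ with respect to a triple $\{\lambda,\gamma,\gamma'\}$. Represent $\lambda$ and $\gamma'$ by disjoint disks meeting $K$ in the least total number of points, and let $B$ be the ball obtained by cutting $H$ along them. Then the two disks into which the loop $\gamma$ divides $\partial B$ are incompressible in $(B,K\cap B)$.
\end{lemma}

\begin{proof}
Let $w$ be the least total number. Each of the two disks in $\partial B$ contains one copy of $\lambda$ and one of $\gamma'$, so it meets $K$ in $w$ points. If one compresses, then $\gamma$ bounds a disk in $B$ meeting $K$ in fewer than $w$ points. Choose such a disk $D$ with as few points as possible.

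Represent $\tau$ by a disk that misses $K$ and has geodesic boundary, and intersect it with $\lambda\cup\gamma'\cup D$. By minimality, a circle of intersection that is innermost on $\tau$ bounds an unpunctured disk in $\lambda\cup\gamma'\cup D$. So all circles can be removed by surgery on $\tau$.

An outermost subdisk of $\tau$ now meets $\Sigma$ in a wave, which by ($*$) is a wave at $\gamma$. Surgery on $D$ along this subdisk produces disjoint disks representing $\lambda$ and $\gamma'$. Together they meet $K$ in fewer than $w$ points, a contradiction.
\end{proof}

For the other end, let $t\subset E$ be the core arc of the $1$-handle $N$. By a \textit{Seifert surface} for a longitude in $T^\circ$, we mean a connected surface $G\subset E$ bounded by that longitude and meeting $N$ in parallel copies of $\lambda$. Its \textit{complexity} is $c(G)=-\chi(G\cap X)$. Compressing $G-t$ in $E-t$, and keeping the component with boundary, lowers the complexity.

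\begin{lemma}\label{lem:outside}
Let $\gamma$ and $\gamma'$ be distinct disjoint longitudes in $T^\circ$, with $\gamma$ not null-homologous in $X$. Suppose that the boundary of some disk $\alpha$ in $X$ has waves at $\gamma'$ with respect to $\{\lambda,\gamma,\gamma'\}$. Let $G$ be a Seifert surface for $\gamma$ of least complexity, and let $\Omega$ be $E$ cut along $G$. Then the two surfaces into which $\gamma'$ divides $\partial\Omega$ are incompressible in $(\Omega,t\cap\Omega)$.
\end{lemma}

\begin{proof}
Each of the two surfaces is a copy of $G$ together with an annulus containing one spot. Pushed into $\Omega$, it is a Seifert surface for $\gamma'$ of complexity $c(G)+1$. If it compresses, then $\gamma'$ has a Seifert surface $G'$ disjoint from $G$ with $c(G')\leq c(G)$. Choose such a $G'$ of least complexity.

The boundary of $(G\cup G')\cap X$ consists of $\gamma$, $\gamma'$, and copies of $\lambda$. There is at least one such copy, since $\gamma$ is not null-homologous in $X$. So these loops cut $\Sigma$ into two pairs of pants and some annuli. By minimality, a circle of $\alpha\cap(G\cup G')$ that is innermost on $\alpha$ bounds a disk in $(G\cup G')\cap X$, so we can remove all circles by surgery on $\alpha$.

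Let $\Delta$ be an outermost subdisk of $\alpha$, and put $b=\Delta\cap\Sigma$. Both ends of $b$ lie on the same one of $G$ and $G'$. If $b$ spanned an annulus, then an isotopy guided by $\Delta$ would remove two points of intersection of that surface with $t$, keeping it disjoint from the other surface. This contradicts minimality. So $b$ lies in a pair of pants, and by ($*$) it has an end on $\gamma'$. Thus $\Delta$ is incident to $G'$, and $b$ is either a wave at $\gamma'$ or an arc from $\gamma'$ to a copy of $\lambda$.

In both cases, surgery on $G'\cap X$ along $\Delta$ raises the Euler characteristic by $1$, and gives a surface bounded by one copy of $\gamma$ and some copies of $\lambda$. A component not containing the copy of $\gamma$ has nonpositive Euler characteristic, since $\lambda$ bounds no disk in $X$. Discard it, and cap off the copies of $\lambda$ in $N$. The result is a Seifert surface for $\gamma$ of complexity at most $c(G')-1<c(G)$, a contradiction.
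\end{proof}

\section{The Block Theorem}
\label{sec:block}

We can now build the surface.

\begin{theorem}\label{thm:surface}
Let $\lambda$ and $\tau$ be disks of $H$. Let $\gamma_0,\ldots,\gamma_6$ be a chain for $\lambda$ with types $\ell,\ell,s,o,s,m,m$, such that $\gamma_0$ is not null-homologous in $X$. Suppose that
\begin{enumerate}
\item[(i)] the boundary of some disk in $X$ has waves at $\gamma_1$ with respect to $\{\lambda,\gamma_0,\gamma_1\}$, and
\item[(ii)] $\tau$ has waves at $\gamma_5$ with respect to $\{\lambda,\gamma_5,\gamma_6\}$.
\end{enumerate}
Then the exterior of $K=K_\tau$ contains an essential surface with nonempty meridional boundary.
\end{theorem}

\begin{proof}
Represent $\lambda$ and $\gamma_6$ by disjoint disks meeting $K$ in the least total number of points. By (ii), neither is $\tau$, so both meet $K$. Take $N$ thin, so that $K\cap N$ consists of parallel copies of $t$. Let $T\times[0,5]$ be a collar of $T=T\times\{0\}$ in $V$, in which $K$ and the disk $\gamma_6$ are vertical, and let $U$ be the closure of the rest of $V$. For nonseparating $\gamma_i$, let $A_i\subset T^\circ$ be a thin annular neighborhood of $\gamma_i$. For $i=1,3,5$, let $J_i$ be the closure of $T-A_i$. For $i=2,4$, let $J_i$ be the disk in $T$ bounded by $\gamma_i$. Then
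\[ A_0\subset J_1\supset J_2\subset J_3\supset J_4\subset J_5\supset A_6\ ,\]
and every $J_i$ contains both spots.

Let $G$ be a Seifert surface for $\gamma_0$ of least complexity, and let $D$ be the part of the disk $\gamma_6$ that lies in $U$. Thicken them to $G\times I\subset E$ and $D\times I\subset U$, meeting the collar in $A_0\times\{0\}$ and $A_6\times\{5\}$. Put
\[ J=(G\times I)\ \cup\ \bigcup_{i=1}^5 J_i\times[i-1,i]\ \cup\ (D\times I)\ .\]
This is a boundary connected sum of a copy of $G\times I$, a solid torus, and a ball. So $F=\partial J$ is connected and has positive genus, and it meets $K$ transversely in a nonempty set. We show that $F-K$ is incompressible on each side.
\smallskip

\noindent\textsl{The side $J$.} The handle $N$ and the products of the spots with $[0,5]$ form one long tube. By Lemma~\ref{lem:cable}, we may replace the strands of $K$ in each component of the intersection of this tube with $J$ by a single core arc. Cut $J$ along the annuli $A_0\times\{0\}$ and $A_6\times\{5\}$ and the twice-punctured disks $J_2\times\{3/2\}$ and $J_4\times\{7/2\}$.

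The pieces $G\times I$ and $D\times I$ are good. Each is a product containing at least one vertical arc, so both parts of its boundary are incompressible. Also, the ends of a spanning arc of its annulus lie in different components of its outer part.

Each of the other three pieces, with a neighborhood of its arcs removed, is a copy of $Y(\gamma_i)\times I$ for $i=1$, $3$, or $5$. Its $P$-part consists of one surface at the bottom and one at the top. Each is an annulus with core $\gamma_{i\mp1}$, or a pair of pants cut off by $\gamma_{i\mp1}$. A disk showing that the piece is not good could be arranged to meet $\gamma_{i-1}\times\{0\}\cup\gamma_{i+1}\times\{1\}$ at most twice. By Lemma~\ref{lem:product}, its boundary would bound a disk in $\partial(Y(\gamma_i)\times I)$. But the boundary loops of the two parts are essential in this closed surface. So neither an essential loop in one part, nor a loop that meets the $P$-part in a single essential arc, can bound a disk there. Thus these pieces are good, and Lemma~\ref{lem:glue} applies.
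\smallskip

\noindent\textsl{The other side.} Cut the closure of $S^3-J$ along $A_1\times\{0\}$, $A_3\times\{5/2\}$, and $A_5\times\{5\}$. These annuli miss $K$. Two of the pieces are copies of $Y(\gamma_2)\times I$ and $Y(\gamma_4)\times I$, and are good by Lemma~\ref{lem:product} as above.

The other two are $E$ cut along $G$, and $U$ cut along $D$. Their outer parts are incompressible, by Lemmas~\ref{lem:outside} and~\ref{lem:cable} for the first and by Lemma~\ref{lem:inside} for the second. In each, the annulus separates the outer part into two punctured components. So the annulus is incompressible as well, and the ends of a spanning arc cannot be joined in the outer part. These pieces are good, and Lemma~\ref{lem:glue} applies again.
\smallskip

So $F$ meets the exterior of $K$ in a connected incompressible surface with meridional boundary. Since that surface is not an annulus, it is essential.
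\end{proof}

Recall the block $r_1,\ldots,r_k$ of Definition~\ref{def:block}.

\begin{theorem}[Block Theorem]\label{thm:block}
Suppose that, for some $i\geq 0$, the invariants of a tunnel of $K$ satisfy
\[ (m_{i+1},\ldots,m_{i+k})=(r_1,\ldots,r_k)\qquad\text{and}\qquad s_{i+2}=\cdots=s_{i+k}=0\ .\]
Then the exterior of $K$ contains an essential meridional surface and a closed essential surface, and every nontrivial nonintegral surgery on $K$ is Haken.
\end{theorem}

\begin{proof}
Let $\theta_{-1},\ldots,\theta_n$ be the cabling sequence, and put $\tau=\tau_n$. Use Lemma~\ref{lem:homogeneous} to carry the first triple of the path in Lemma~\ref{lem:modelpath} to $\theta_i$, taking $\gamma_{-5}$ to $\tau_i$ and $\gamma_{-6}$ to the disk that is discarded next. The conditions on the $s_j$ say that the image of $\lambda$ is retained for $k$ steps. Since the slopes agree, the whole path is carried to $\theta_i,\ldots,\theta_{i+k}$. The homeomorphism preserves $L$, so it preserves the defining properties of the model chain. We may therefore assume that
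\[\theta_i=\{\lambda,\gamma_{-6},\gamma_{-5}\},\quad \tau_i=\gamma_{-5},\qquad
\theta_{i+k}=\{\lambda,\gamma_6,\gamma_7\},\quad\tau_{i+k}=\gamma_7\ .\]

The boundary of the disk $\alpha$ of Lemma~\ref{lem:path}(ii) has waves at $\gamma_{-5}$ with respect to $\theta_i$. These are arcs in $Y(\gamma_{-5})$ parallel to $\gamma_{-6}$. By Lemma~\ref{lem:chain}, condition (i) of Theorem~\ref{thm:surface} holds.

If $n=i+k$, then $\tau=\gamma_7$. If $n>i+k$, apply Lemma~\ref{lem:path}(i) to the path from $\theta_n$ back to $\theta_{i+k}$. It shows that $\tau$ has waves, with respect to $\theta_{i+k}$, at the disk discarded in passing to $\theta_{i+k+1}$. That disk is $\lambda$ or $\gamma_6$. In either case, a component of $\tau\cap Y(\gamma_6)$ is parallel to $\gamma_7$. By Lemma~\ref{lem:chain} for the reversed chain, condition (ii) holds.

So the meridian of $K$ is a boundary slope. By \cite[Theorem 2.0.3]{CGLS}, if $r$ is a boundary slope of a knot exterior, then one of the following holds:
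\begin{enumerate}
\item the $r$-filling is Haken;
\item the $r$-filling is a connected sum of two lens spaces;
\item the exterior fibers with planar fibers of boundary slope $r$;
\item the exterior contains a closed incompressible surface that remains incompressible in every filling at distance greater than $1$ from $r$.
\end{enumerate}
For the meridian only the last is possible, and that surface is not boundary-parallel. Finally, nonintegral surgeries are irreducible \cite{GL}.
\end{proof}

\section{Small triples}
\label{sec:finite}

To construct small knots, we use a stronger property that can be carried through a cabling sequence.

\begin{definition}
For a triple $\theta$, a \textit{$\theta$-surface} is a connected incompressible surface properly embedded in $X$, with nonempty boundary, whose boundary loops are parallel in $\Sigma$ to members of $\theta$. A surface in $X$ is \textit{peripheral} if it is homotopic into $\Sigma$ relative to its boundary. The triple $\theta$ is \textit{small} if every $\theta$-surface is peripheral.
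\end{definition}

No $\theta$-surface is a disk, since $S^3$ contains no nonseparating sphere.

\begin{lemma}\label{lem:smalltriple}
The triple $\theta_{-1}$ is small. If $\theta$ is small and $\tau\in\theta$, then $K_\tau$ is a small knot.
\end{lemma}

\begin{proof}
For $\theta_{-1}$ we can write $X=P\times I$, where $P$ is a pair of pants and the three loops are the cores of $\partial P\times I$. Since $X$ strongly deformation retracts to $P\times\{0\}\cup\partial P\times I$, every $\theta_{-1}$-surface is peripheral.

Now let $F$ be a closed connected incompressible surface of positive genus in the exterior of $K_\tau$. Isotope it to meet $H$ in as few parallel copies of $\tau$ as possible. The components of $F\cap X$ are then $\theta$-surfaces. So $F$ is homotopic in $S^3-K_\tau$ into $H-K_\tau$, and $\pi_1(F)$ embeds in $\pi_1(H-K_\tau)=\Z^2*\Z$. By the Kurosh subgroup theorem, it is conjugate into the peripheral subgroup $\Z^2$. Hence $F$ is a boundary-parallel torus.
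\end{proof}

\begin{theorem}[Finiteness Theorem]\label{thm:finite}
If a pair $\mu$ is contained in a small triple, then all but finitely many of the triples containing $\mu$ are small.
\end{theorem}

\begin{proof}
Let $\Pi\subset\Sigma$ be the union of the two loops of $\mu$, and let $Y$ be its four-holed sphere. Suppose that $\theta=\mu\cup\{d\}$ is not small, and choose a nonperipheral $\theta$-surface $F$ of largest Euler characteristic. Its boundary contains a copy of $d$, since $\mu$ lies in a small triple. Make $\partial F$ disjoint from $\Pi$. Then $\Pi\cup\partial F$ cuts $\Sigma$ into annuli and two pairs of pants.

We claim that no disk $\Delta$ in $X$, with interior disjoint from $F$, has boundary made up of an arc in $F$ and an essential arc $b$ of one of these annuli or pants. If there were one, surgery along $\Delta$ would give a $\pi_1$-injective surface $F'$. If $b$ spans an annulus, then $F'$ is connected and has an inessential boundary loop, so it is a peripheral disk. If $b$ lies in a pair of pants, then the components of $F'$ are $\theta$-surfaces. None is a disk, so each has larger Euler characteristic than $F$, and is peripheral. In both cases $F$ is peripheral, as one sees by first pushing it across $\Delta$. This proves the claim.

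Next we choose a triangulation that does not depend on $d$. Put one vertex on each loop of $\Pi$. Join the four boundary circles of $Y$ by six edges in the pattern of a tetrahedron. At each boundary circle, double a different one of these edges around the circle, so that the two copies and the circle bound a triangle. This divides $\Sigma$ into four \textit{main} triangles and four triangles with a side on $\Pi$. Extend it to a triangulation of $X$, not necessarily simplicial, with $\nu$ tetrahedra.

Isotope $F$, keeping its boundary off $\Pi$, to minimize first its intersection with the edges in $\Sigma$ and then its intersection with all edges. By the claim, a boundary compression along a subarc of an edge would give a bigon in $\Sigma-\Pi$, and so would lower the first number. Since $F$ is incompressible and $X$ is irreducible, Haken's procedure therefore makes $F$ normal without changing the isotopy class of its boundary (see \cite[Section 3.3]{Matveev}).

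For two systems of normal arcs in an oriented triangle, with vectors $x$ and $y$ of corner counts listed in cyclic order, put
\[ \omega(x,y)=\det(\mathbf{1},x,y),\qquad \mathbf{1}=(1,1,1)\ .\]
For normal curves in a triangulated oriented surface, sum over the triangles. Consider two normal disks in a tetrahedron that are not quadrilaterals of different types. If they have the same type, every face contributes $0$. Otherwise exactly two faces contribute, with opposite signs. So $\omega$ vanishes on their boundaries. Interior faces cancel when we sum over the tetrahedra. Consequently, if normal surfaces $F_1$ and $F_2$ together use at most one quadrilateral type in each tetrahedron, then $\omega(\partial F_1,\partial F_2)=0$.

We evaluate this for curves missing $\Pi$. Only the main triangles contribute, since in each of the others just one corner is used. Label the corners of the main triangles $1,2,3$ according to the slope of the opposite edge. The cyclic order is the same in all four. A union of copies of a nonperipheral loop of $Y$ has the same vector $x$ of corner counts in each main triangle. This vector has a zero entry, and the ray it spans determines the loop.

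A peripheral loop of $Y$ cuts off one corner with each label, so it pairs with such a union to give $\det(\mathbf{1},\mathbf{1},x)=0$. Two peripheral loops also pair to $0$, since the two triangles that distinct ones share cancel. So if the nonperipheral parts of $\partial F_1$ and $\partial F_2$ have vectors $x$ and $y$, then
\[ \omega(\partial F_1,\partial F_2)=4\det(\mathbf{1},x,y)\ .\]
This vanishes only if $x$ and $y$ span the same line in $\Q^3/\Q\mathbf{1}$. Each point of this quotient has exactly one nonnegative representative with a zero entry, so a line accounts for at most two loops.

There are $3^\nu$ ways to select a quadrilateral type in each tetrahedron. So there are at most $2\cdot3^\nu$ possibilities for $d$.
\end{proof}

\section{Random and generic cabling sequences}
\label{sec:random}

Choose a tunnel by fixing $m_0$ and selecting $m_1,\ldots,m_n$ and $s_2,\ldots,s_n$ independently. Draw the $m_i$ from a fixed distribution on the rationals with odd numerator that gives positive mass to each of $r_1,\ldots,r_k$. Draw the $s_i$ from a fixed distribution that gives positive mass to $0$. This includes uniform counting of all tunnels, or of all $(1,1)$-tunnels, whose slopes have numerator and denominator bounded by a sufficiently large constant.

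\begin{corollary}\label{coro:random}
There is a $p>0$ such that, with probability at least $1-(1-p)^{\lfloor n/k\rfloor}$, the knot of this tunnel is large, has an essential meridional surface, and has only Haken nontrivial nonintegral surgeries.
\end{corollary}

\begin{proof}
The hypotheses of Theorem~\ref{thm:block} for $i=0,k,2k,\ldots$ are independent events with the same positive probability $p$.
\end{proof}

The outcome is the opposite when each slope is chosen generically after the earlier ones.

\begin{corollary}\label{coro:generic}
Fix any sequence $s_2,s_3,\ldots$ of binary invariants. There are infinitely many choices of $m_0$, and successively all but finitely many choices of $m_1,m_2,\ldots$, for which every knot $K_{\tau_n}$ in the resulting cabling sequence is small. All but finitely many surgeries on each of these knots are non-Haken.
\end{corollary}

\begin{proof}
Start with the small triple $\theta_{-1}$, and apply Theorem~\ref{thm:finite} at each step to the pair that the binary invariant selects. The knots are small by Lemma~\ref{lem:smalltriple}. A surgery on a small knot can be Haken only along a boundary slope, and there are finitely many of these \cite{Hatcher}.
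\end{proof}

\end{document}
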